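# Exact unitary designs beyond the Kerdock design: fewer elements, linear-size circuits, and efficient sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kerdock design is an exact unitary 2-design on $n$ qubits with $N^5-N^3$ elements, where $N=2^n$. It is easy to sample and has ancilla-free Clifford circuits. We improve on it in three ways.

1. It contains an exact weighted 2-design with $o(N^5)$ elements.
2. For every fixed $t$ there is an explicit exact $t$-design of ancilla-free circuits with $O(n)$ gates and depth $O(\log n)$, indexed by $O(n)$ bits. The gates are Clifford for $t\le3$, and Clifford and Toffoli in general.
3. For arbitrary $t$, any sampler for a sufficiently accurate approximate design can be made exact at constant-factor cost in circuit size, depth and expected time.

The last two results answer a question of Du, Cheng and Ma.

## 1. Known and new results

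Let $\rho_t(U)=U^{\otimes t}\otimes\overline U^{\otimes t}$, and write $M_t(\nu)=\mathbb E_{U\sim\nu}\rho_t(U)$. For a compact group $G\subseteq U(N)$, the Haar average of $\rho_t$ is the projector $P_t$ onto the $G$-invariant vectors. A distribution $\nu$ on $G$ is an *exact $t$-design for $G$* if $M_t(\nu)=P_t$. For $G=U(N)$ it is an *exact unitary $t$-design*. As in [1], the probabilities need not be equal. We ignore global phases and allow gates between any qubits.

### Previous results

**Number of elements.** Can, Rengaswamy, Calderbank and Pfister [1] show that the Clifford symmetries of the Kerdock code form a unitary 2-design with $N^5-N^3$ elements. The same design appears in [2, 3]. Every 2-design has at least $N^4-2N^2+2$ elements [4, 5]. To my knowledge, no family with $o(N^5)$ elements was known, weighted or not.

**Efficiently samplable designs.** For $t=2$, Cleve, Leung, Liu and Wang [3] use $O(n\log^2n\log\log n)$ Clifford gates, depth $O(\log^2n)$ and $\widetilde O(n)$ ancillas. They reach $O(n\log n\log\log n)$ gates and depth $O(\log n)$ either with non-Clifford gates, or for infinitely many $n$ under the extended Riemann hypothesis. For $t=3$ one can use the full Clifford group [6], which needs $\Theta(n^2/\log n)$ gates and $\Theta(n^2)$ random bits. For general $t$, the explicit circuits of [7] have exponential size.

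**Shallow designs of all orders.** Du, Cheng and Ma [8] recently obtained ancilla-free exact $t$-designs of depth $O(t\log t\,(\log n+\log t))$ by reweighting an explicit approximate design. Their circuits use non-Clifford gates and continuous rotations, and sampling their weights takes exponential time. They ask whether high-order exact designs can be both shallow and easy to sample.

### New results

**Theorem A.** For every $n\ge4$, there is an exact unitary 2-design supported on at most
$$\frac{4\log_2 n}{n}\,N^5$$
elements of the Kerdock design. If $\lfloor\log_2n\rfloor-1$ divides $n$, then $8N^5/n$ elements suffice.

**Theorem B.** Fix $t$. Let $G$ be either the Clifford group, with gate set $\{H,S,\mathrm{CNOT}\}$, or $U(N)$, with gate set $\{H,S,\mathrm{CNOT},\mathrm{Toffoli}\}$. There are constants $C_t,n_t$ such that for all $n\ge n_t$ there is a list $U_1,\dots,U_K$ of circuits, with repetitions allowed, with these properties.

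1. The uniform distribution on the list is an exact $t$-design for $G$.
2. Every circuit uses no ancillas, has at most $C_tn$ gates, and has depth at most $C_t\log n$.
3. $K\le N^{C_t}$. A deterministic algorithm computes $K$, and computes $U_j$ from $j$, in worst-case time polynomial in $n$.

The Clifford group is a unitary 3-design [6]. Hence **exact unitary 2- and 3-designs can be sampled efficiently with $O(n)$ Clifford gates, depth $O(\log n)$ and no ancillas.** For every fixed $t\ge2$, the gate count, the depth and $\log K$ are all optimal up to constant factors, by [3, Appendix E] and [4].

**Theorem C.** There is an absolute constant $C$ such that the following holds for all $n$ and $t$, with $G=U(N)$. Suppose a distribution $\nu$ on circuits can be sampled in time $T\ge nt$ and satisfies $\|M_{2t}(\nu)-P_{2t}\|\le N^{-t}$. Then an exact unitary $t$-design can be sampled in expected time $O(T)$. Every output is a product of at most $C$ circuits from the support of $\nu$.

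Theorem C allows arbitrary gates, so its running time counts exact arithmetic operations, comparisons and biased coin flips at unit cost. The explicit random circuits of [8], before reweighting, satisfy its hypothesis. Their depth bound is therefore achieved by exact designs that can be sampled in expected time $\mathrm{poly}(n,t)$.

**Scope.** Theorem A uses unequal weights and does not lower the exponent 5. Theorems A and B concern different ensembles. The constants in Theorem B grow quickly with $t$. Its circuits share ingredients with [8], namely Spielman codes, borrowed qubits, and alternating diagonal and Hadamard layers. Its main new idea is a way to cancel the approximation error exactly using only a bounded number of efficiently computable weights.

## 2. Proof of Theorem A

Let $F=\mathbb F_N$, let $\operatorname{tr}:F\to\mathbb F_2$ be the trace, and put $\psi(x)=(-1)^{\operatorname{tr}x}$. Pauli operators are labelled by $F^2$. The Kerdock design consists of the $N^2$ Clifford lifts of each element of $\mathrm{SL}_2(F)$.

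We use the Pauli-mixing criterion [3, §§3–4]: if a random $g\in\mathrm{SL}_2(F)$ sends each nonzero vector to a uniformly random nonzero vector, then a uniformly random lift of $g$ is an exact unitary 2-design.

For $a,b\in F$ and $\lambda\in F^*$, define $g(a,b,\lambda):(x,z)\mapsto(x',z')$ by
$$z=ax+\lambda x',\qquad z'=\lambda x+bx'. \tag{1}$$
Its matrix is
$$\begin{pmatrix}a/\lambda&1/\lambda\\ \lambda+ab/\lambda&b/\lambda\end{pmatrix}.$$
This parametrizes the elements of $\mathrm{SL}_2(F)$ with nonzero upper-right entry. Give $g(a,b,\lambda)$ a weight $W(a+b,\lambda)\ge0$, and give the other $N(N-1)$ elements weight 1.

**Lemma 1.** The normalized weights satisfy the Pauli-mixing criterion if

- (a) $\sum_{f\in F}W(f,\lambda)=N$ for every $\lambda\ne0$, and
- (b) $\sum_{\lambda\ne0}W(f+\tau\lambda,\lambda)=N-1$ for every $f$, whenever $\tau=0$ or $\operatorname{tr}(1/\tau)=0$.

*Proof.* Fix nonzero vectors $(x,z)$ and $(x',z')$. Exactly $N$ elements of $\mathrm{SL}_2(F)$ send the first to the second. It suffices to show that the total weight of the solutions of (1) equals their number.

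If $x=x'=0$, there are no solutions.

If exactly one of $x,x'$ is zero, then (1) determines $\lambda\neq0$ and one of $a,b$, and leaves the other free. Apply (a).

If $xx'\ne0$, each $\lambda\neq0$ determines $a$ and $b$. With $y=x'/x$ we have
$$a+b=\frac zx+\frac{z'}{x'}+\tau\lambda,\qquad \tau=y+y^{-1}.$$
If $y=1$, then $\tau=0$. Otherwise $1/\tau=w+w^2$ for $w=1/(1+y)$, so $\operatorname{tr}(1/\tau)=0$. Apply (b). ∎

Condition (b) constrains only about half of the slopes $\tau$. The next lemma moves any small set into the other half.

**Lemma 2.** If $\Theta\subset F$ and $1\le|\Theta|\le n/2$, there are $c\notin\Theta$ and $\gamma\ne0$ such that $\operatorname{tr}\bigl(\gamma/(c+\theta)\bigr)=1$ for all $\theta\in\Theta$.

*Proof.* Let $k=|\Theta|$. For nonempty $\Theta'\subseteq\Theta$, the rational function $\sum_{\theta\in\Theta'}1/(X+\theta)$ is nonzero and has fewer than $k$ zeros. These zeros, together with $\Theta$, account for at most $k2^k<4^k\le N$ elements of $F$. For any other $c$, the elements $1/(c+\theta)$ are linearly independent over $\mathbb F_2$. Some linear functional $x\mapsto\operatorname{tr}(\gamma x)$ therefore equals 1 on all of them. ∎

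**The weights.** Put $h=\lfloor\log_2n\rfloor-1$, so that $n/4<2^h\le n/2$. Choose $\mathbb F_2$-subspaces
$$0=E_0\subset E_1\subset\dots\subset E_h\subset F,\qquad \dim E_i=i.$$
For $1\le i\le h$, set
$$S_i=E_{h-i},\qquad \Lambda_i=E_{i-1}^\perp\setminus E_i^\perp,\qquad \Theta_i=\{0\}\cup\{e/s:e\in E_i,\ s\in S_i\setminus\{0\}\}.$$
Here $\perp$ refers to the trace form. The set $\Lambda_i$ is a coset of $E_i^\perp$, and $|\Theta_i|\le2^h$. Apply Lemma 2 to $\Theta_i$ to get $c_i,\gamma_i$, and define
$$W(f,\lambda)=\begin{cases}\displaystyle\sum_{s\in S_i}\psi\bigl(s(\gamma_if+c_i\lambda)\bigr),&\lambda\in\Lambda_i,\\[2mm] 1,&\lambda\in E_h^\perp\setminus\{0\}.\end{cases}$$

For $\lambda\in\Lambda_i$, this equals $|S_i|$ on a fraction $1/|S_i|$ of the values of $f$, and vanishes elsewhere. So $W\ge0$ and (a) holds.

For (b), write
$$\sum_{\lambda\in\Lambda_i}W(f+\tau\lambda,\lambda)=\sum_{s\in S_i}\psi(s\gamma_if)\sum_{\lambda\in\Lambda_i}\psi\bigl(s(\gamma_i\tau+c_i)\lambda\bigr).$$
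The inner sum vanishes unless $s(\gamma_i\tau+c_i)\in E_i$. For $s\ne0$, this would give $\gamma_i\tau=c_i+\theta$ with $\theta\in\Theta_i$. Then $\tau\ne0$ and $\operatorname{tr}(1/\tau)=1$, a case excluded in (b). So only $s=0$ contributes, and the sum is $|\Lambda_i|$. Summing over $i$ and over $E_h^\perp\setminus\{0\}$ proves (b).

**The count.** The set $\Lambda_i$ contributes $N^2|\Lambda_i|/|S_i|=N^3/2^h$ elements of nonzero weight. The remaining elements number
$$N^2(N/2^h-1)+N(N-1)<N^3/2^h.$$
After lifting, the support has size at most $(h+1)N^5/2^h\le4N^5\log_2n/n$.

If $h\mid n$, take instead $E_h=\mathbb F_{2^h}$ and $S_i=E_h$ for every $i$. Then $\Theta_i\subseteq E_h$, so the same proof applies. Now $\Lambda_i$ contributes $N^3/2^{h+i}$ elements, and the lifted total is at most $2N^5/2^h\le8N^5/n$. ∎

## 3. Proof of Theorem B

In this section implicit constants depend only on $t$, and $n$ is large. Call a distribution on circuits *cheap* if

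- its circuits are ancilla-free, use the gate set of $G$, and have size $O(n)$ and depth $O(\log n)$; and
- a sample is computed from $O(n)$ fair bits in deterministic polynomial time.

Inverses and bounded products of cheap samples are cheap.

### 3.1 Exact cancellation

Call a distribution $\mu$ on $G$ *negative* if $M_t(\mu)$ is Hermitian and is negative definite on $\ker P_t$. Write $\mu^{*j}$ for the law of a product of $j$ independent samples, with $\mu^{*0}$ concentrated at the identity.

**Lemma 3.** Let $\mu$ be negative, and let $(x-1)p(x)$ be the minimal polynomial of $M=M_t(\mu)$. Then $p(x)=\sum_jp_jx^j$ has positive coefficients, and
$$\frac1{p(1)}\sum_jp_j\,\mu^{*j}$$
is an exact $t$-design for $G$.

*Proof.* We have $p(x)=\prod_i(x+\eta_i)$, where the numbers $-\eta_i<0$ are the distinct eigenvalues of $M$ on $\ker P_t$. The mixture has moment $p(M)/p(1)$. This operator is zero on $\ker P_t$ and is the identity on the range of $P_t$. ∎

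We will construct a cheap negative distribution for which $p$ has bounded degree and is easy to compute.

### 3.2 Diagonal gates with exact moments

Let $\mathcal F_m$ be the following space of functions $\mathbb F_2^m\to\mathbb F_2$: polynomials of degree at most 2 in the Clifford case, and all functions in the unitary case. Both classes are closed under composition with linear maps.

A basis vector for $\rho_s$ is a tuple $\mathbf x=(x_1,\dots,x_{2s})$ of vectors in $\mathbb F_2^n$. View these as the rows of a $2s\times n$ matrix. For $c\in\{0,1\}^{2s}$, define the integer
$$\sigma(c)=\sum_{j\le s}c_j-\sum_{j>s}c_j.$$
Let $\Pi_Z$ be the projector onto the span of the tuples satisfying

- (i) $\sigma(c)\equiv0\pmod4$ for every column $c$, and
- (ii) $\sum_jf(x_j)=0$ for every $f\in\mathcal F_n$.

**Lemma 4.** There is a cheap distribution $\mathcal D$ on diagonal unitaries with $M_s(\mathcal D)=\Pi_Z$ for every $s\le2t$.

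The idea of encoding and then applying small random functions comes from linear-size hashing [9].

*Proof.* Put $r=4t$. We first work on $m$ data qubits and use *borrowed* qubits, which start in an arbitrary state and are restored afterwards.

*Step 1: separating maps.* Spielman [10] gives explicit linear encoders $\mathrm{Enc}:\mathbb F_2^m\to\mathbb F_2^L$ with $L=O(m)$ and distance at least $\delta L$, for an absolute $\delta>0$. They are computed by XOR circuits of size $O(m)$ and depth $O(\log m)$. By [11], we may assume bounded fan-in and fan-out.

Pad $L$ to a square. Take an explicit $\Delta$-regular expander on the $L$ coordinates whose nontrivial normalized eigenvalues have square at most $\delta2^{-r}$. A fixed power of the Margulis graph will do [12], so $\Delta=O(1)$. For a vertex $v$, let $E_vx\in\mathbb F_2^\Delta$ list the bits of $\mathrm{Enc}(x)$ at the neighbours of $v$.

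For $x\ne0$, the expander mixing lemma shows that $E_vx=0$ for at most a fraction $2^{-r}$ of the vertices. By a union bound, every subspace of dimension at most $r$ is mapped injectively by some $E_v$.

*Step 2: linear maps.* Suppose a linear map $A$ has an XOR circuit of size $O(m)$ and depth $O(\log m)$, with bounded fan-in and fan-out. We implement $(x,y)\mapsto(x,y+Ax)$ with CNOTs.

Borrow one qubit per node, and call their contents $z$. Layer by layer, add each node's predecessors into it. Add the output nodes into $y$, and then undo the layers. This adds to $y$ a linear function $J(z)$, and $J(x,0)=Ax$ when $x$ is placed on the input nodes.

Run this procedure, add $x$ into the input nodes, run it again, and remove $x$. The net change in $y$ is $J(z)+J(z+(x,0))=Ax$. The size is $O(m)$ and the depth is $O(\log m)$.

*Step 3: phases.* Given $f_v\in\mathcal F_\Delta$, we implement $(-1)^{\sum_vf_v(E_vx)}$. Expand each $f_v$ into monomials and discard the constants. This gives $O(m)$ monomials, and each bit of $\mathrm{Enc}(x)$ occurs in $O(1)$ of them.

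For each monomial $z_1\cdots z_e$ in the bits of $\mathrm{Enc}(x)$, borrow its own bits $y_1,\dots,y_e$. Let $T_j$ add $z_j$ into $y_j$, simultaneously for all monomials of degree at least $j$. Step 2 implements $T_j$.

For each $\epsilon\in\mathbb F_2^\Delta$ in turn, do the following:

1. Apply $\prod_jT_j^{\epsilon_j}$.
2. For every monomial whose degree $e$ satisfies $\epsilon_j=0$ for all $j>e$, apply the phase $(-1)^{y_1\cdots y_e}$ to its borrowed bits.
3. Undo $\prod_jT_j^{\epsilon_j}$.

The total phase is correct because, over $\mathbb F_2$,
$$\sum_{\epsilon\in\mathbb F_2^e}\prod_{j\le e}(y_j+\epsilon_jz_j)=z_1\cdots z_e.$$
For $e\le2$ the phase gates are Clifford. For larger $e$ they take $O(e)$ Toffoli and Hadamard gates with $O(e)$ further borrowed qubits [13, Lemma 7.2]. Altogether we use size $O(m)$, depth $O(\log m)$, and at most $\kappa m$ borrowed qubits, for an integer $\kappa$ depending only on $t$.

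*Step 4: borrowing from the data.* Divide the $n$ qubits into $2r(\kappa+1)$ nearly equal registers. A union of $r$ registers has $m\le n/(\kappa+1)$ qubits, so it can borrow its workspace from the other registers. Apply Step 3 to each of these $O(1)$ unions in turn, with independent uniformly random functions in $\mathcal F_\Delta$.

This gives a phase $(-1)^{f(x)}$ with $f=\sum_\alpha f_\alpha\circ E_\alpha\in\mathcal F_n$, for linear maps $E_\alpha:\mathbb F_2^n\to\mathbb F_2^\Delta$. A subspace of dimension at most $r$ projects injectively onto some $r$ coordinates. By Step 1, some $E_\alpha$ is therefore injective on it. Finally, apply an independent uniformly random power of $S$ to each qubit.

*Step 5: moments.* Averaging the powers of $S$ gives the indicator of (i). If (ii) holds, then $(-1)^{\sum_jf(x_j)}$ is always 1.

Suppose instead that some $f^*\in\mathcal F_n$ violates (ii). Choose $E_\alpha$ injective on the span of the $x_j$, and a linear map $B$ with $BE_\alpha x_j=x_j$ for all $j$. The linear functional $f_\alpha\mapsto\sum_jf_\alpha(E_\alpha x_j)$ is nonzero at $f^*\circ B$. Averaging over $f_\alpha$ therefore gives zero. ∎

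### 3.3 A symmetric approximate design

We alternate diagonal and Hadamard layers, as in [14]. The analysis uses the link between self-dual codes and Clifford invariants [15].

Let $\Pi_X=\rho_s(H^{\otimes n})\Pi_Z\rho_s(H^{\otimes n})$. The group $\mathrm{GL}_n(\mathbb F_2)$ acts on $\mathbb C^N$ by permuting the basis. We group the tensor factors of $\rho_s$ by qubit.

**Lemma 5.** For $s\le2t$ and large $n$:

- (a) $\Pi_Z$ and $\Pi_X$ commute with $\rho_s(\mathrm{GL}_n(\mathbb F_2))$.
- (b) Each has the form $\sum_i c_iY_i^{\otimes n}$, where the finitely many integers $c_i$ and rational matrices $Y_i$ do not depend on $n$.
- (c) $\|\Pi_Z\Pi_X-P_s\|\le N^{-1/4}$.

*Proof.* Let $\mathcal C$ be the family of linear codes $C\subseteq\mathbb F_2^{2s}$ on which $\sigma\equiv0\pmod4$. In the unitary case, also require every *coordinate class* of $C$ to have even size. Two coordinates are in the same class if they agree on all of $C$.

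The family $\mathcal C$ is closed under taking subcodes. Its members are self-orthogonal, because
$$\sigma(c+c')=\sigma(c)+\sigma(c')-2\sigma(c\wedge c'). \tag{2}$$

For polynomials of degree at most 2, condition (ii) says that the columns have even weight and are pairwise orthogonal. For arbitrary functions, it says that every row occurs an even number of times, which implies the quadratic condition. By (2), conditions (i) and (ii) therefore hold exactly when the column span of $\mathbf x$ lies in $\mathcal C$.

The column span is invariant under $\mathrm{GL}_n(\mathbb F_2)$, and $H^{\otimes n}$ normalizes this group. This proves (a).

Let $A_C$ project onto $\operatorname{span}\{|c\rangle:c\in C\}$. Its Hadamard conjugate is
$$B_C=\frac1{|C^\perp|}\sum_{a\in C^\perp}X^a,$$
where $X^a$ is translation by $a$. Möbius inversion gives integers $m_C$ with $\sum_{C\in\mathcal C,\,C\supseteq C_0}m_C=1$ for every $C_0\in\mathcal C$. In particular $m_C=1$ when $C$ is maximal. Hence
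$$\Pi_Z=\sum_{C\in\mathcal C}m_CA_C^{\otimes n},\qquad \Pi_X=\sum_{C\in\mathcal C}m_CB_C^{\otimes n},$$
which proves (b).

For (c), observe that
$$\|A_CB_{C'}\|^2=\|A_CB_{C'}A_C\|=\frac{|C\cap C'^\perp|}{|C'^\perp|}.$$
This is at most $1/2$ unless $C'^\perp\subseteq C$. Since $\dim C\le s\le\dim C'^\perp$, that inclusion forces $C=C'=C^\perp$. In that case $m_C=1$ and $A_CB_C=|C\rangle\langle C|$, where $|C\rangle$ is the normalized uniform superposition over $C$.

Distinct self-dual codes have $\langle C|C'\rangle\le1/2$. It follows that
$$\|\Pi_Z\Pi_X-P'\|=O(2^{-n/2}), \tag{3}$$
where $P'$ projects onto the span of the vectors $|C\rangle^{\otimes n}$ for self-dual $C\in\mathcal C$.

These vectors are $G$-invariant. They are fixed by $S$ because $\sigma\equiv0$, by $H$ because $C=C^\perp$, and by CNOT because $C$ is linear. This settles the Clifford case.

In the unitary case, $C$ has dimension $s$ and at most $s$ coordinate classes. So there are exactly $s$ classes, each a pair, and their indicators span $C$. The condition on $\sigma$ makes each pair match a factor $U$ with a factor $\overline U$. Thus $|C\rangle^{\otimes n}$ is a product of maximally entangled vectors and is $U(N)$-invariant.

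Finally, $\Pi_Z\Pi_X$ fixes every $G$-invariant vector. So (3) forces $P'=P_s$ for large $n$, and (c) follows. ∎

Put $d=N^{2t}$, the dimension of $\rho_t$. Let $\nu$ be the law of
$$D_0\prod_{j=1}^{24t}\bigl(H^{\otimes n}D_j'H^{\otimes n}D_j\bigr),$$
with independent diagonal factors drawn from $\mathcal D$. Then $\nu$ is cheap. For $s\le2t$, the operator $M_s(\nu)=(\Pi_Z\Pi_X)^{24t}\Pi_Z$ is Hermitian, has properties (a) and (b) of Lemma 5, and satisfies
$$\|M_s(\nu)-P_s\|\le d^{-3}. \tag{4}$$

### 3.4 Negative distributions

**First construction.** Let $\chi(g)=\operatorname{Tr}\rho_t(g)=|\operatorname{Tr}g|^{2t}$, which lies in $[0,d]$. Draw $g\sim\nu$. With probability $\chi(g)/d$, replace it by one fresh sample from $\nu$. Call the resulting law $\omega_n$.

**Lemma 6.** For either group $G$, the distribution $\omega_n$ is negative.

*Proof.* With $q=\mathbb E_\nu\chi/d\le1$, we have
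$$M_t(\omega_n)=(1+q)M_t(\nu)-d^{-1}\mathbb E_\nu[\chi(g)\rho_t(g)]. \tag{5}$$
The last expectation is a partial trace of $M_{2t}(\nu)$ over a $d$-dimensional factor. It is therefore Hermitian, and by (4) it is within $d^{-2}$ of its Haar value.

Since $\chi$ is real, Schur orthogonality shows that the Haar value acts on each irreducible constituent as its multiplicity divided by its dimension. This ratio is at least $1/d$. On $\ker P_t$, the operator (5) is thus at most $3d^{-3}-d^{-2}<0$. ∎

In the Clifford case $\omega_n$ is cheap. Indeed, $|\operatorname{Tr}g/N|^2$ is the squared overlap of two stabilizer states on $2n$ qubits. It equals $0$ or $2^{-j}$ with $j\le2n$, and it is computable in polynomial time [16]. In this case we set $\mu=\omega_n$.

**Second construction.** In the unitary case we avoid computing traces of large circuits by using Lemma 6 on only a bounded number of qubits.

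Fix $b$ with $2^b-1>t$. Let $u$ be the $b$-qubit CNOT circuit that multiplies by a generator of $\mathbb F_{2^b}^*$. For $1\le|j|\le t$, the permutation $u^j$ fixes only zero, so $\operatorname{Tr}u^j=1$.

Write $n=a+kb$, where $a=O(1)$ is large enough that Lemma 6 holds on $a$ qubits and $2^a\ge2t$. Draw $w\sim\omega_a$, one uniform sign, and $g\sim\nu$, independently. Let $\mu$ be the law of
$$gVg^{-1},\qquad V=w\otimes(u^{\pm1})^{\otimes k}.$$
The distribution $\omega_a$ has finite support and dyadic probabilities, and there are only boundedly many choices of $a$. So $\mu$ is cheap.

**Lemma 7.** This distribution $\mu$ is negative.

*Proof.* We use a standard fact [17]. For $D\ge2t$, the irreducible constituents of $\rho_t$ on $U(D)$ are indexed by pairs of partitions $(\alpha,\beta)$ with $|\alpha|=|\beta|\le t$. Their characters $\chi_{\alpha,\beta}$ are polynomials in $\operatorname{Tr}U^j$, $1\le|j|\le t$, with coefficients independent of $D$.

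Since $\operatorname{Tr}V^j=\operatorname{Tr}w^j$ for these $j$, and $\omega_a$ is negative, every nontrivial constituent satisfies
$$\mathbb E\,\chi_{\alpha,\beta}(V)=\mathbb E\,\chi_{\alpha,\beta}(w)\le-c,$$
with $c>0$ independent of $n$.

The matrix $Q=\mathbb E\rho_t(V)$ is Hermitian, and hence so is
$$M_t(\mu)=\mathbb E_{g\sim\nu}\,\rho_t(g)Q\rho_t(g)^\dagger. \tag{6}$$
If $g$ were Haar distributed, Schur's lemma would make (6) at most $-c/d$ on $\ker P_t$.

As a linear map of $Q$, the right side of (6) is $M_{2t}(\nu)$ with its tensor factors reordered. By (4), using $\nu$ in place of Haar measure changes the result by at most $d^{-3}\|Q\|_{\mathrm{HS}}\le d^{-5/2}$. This is less than $c/d$ for large $n$. ∎

### 3.5 The minimal polynomial

Let $M=M_t(\mu)$. In the Clifford case put $a=0$, $b=1$ and $k=n$. Let $\Gamma=\mathrm{GL}_k(\mathbb F_{2^b})$ act on the last $kb$ qubits.

**The degree is bounded.** By Lemma 5(a), together with (5) or (6), $M$ commutes with $\rho_t(\Gamma)$. In the unitary case this also uses that $V$ commutes with $\Gamma$.

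The commutant of this permutation representation has dimension equal to the number of $\Gamma$-orbits on $(\mathbb F_2^a\times\mathbb F_{2^b}^k)^{4t}$. An orbit is determined by its $4t$ components in $\mathbb F_2^a$ and by the space of linear relations among its $4t$ vectors. The number of orbits is therefore bounded independently of $n$. All powers of $M$ lie in the commutant, so the minimal polynomial has degree $O(1)$.

**The coefficients are computable.** By Lemma 5(b), together with (5) or (6),
$$M=\sum_{i=1}^{O(1)}c_i\,X_i\otimes Y_i^{\otimes k}.$$
Here $X_i,Y_i$ come from a fixed finite set of matrices over $\mathbb Q(\sqrt{-1})$, since factors of $\sqrt2$ occur in pairs in $\rho_t$. The $c_i$ are rationals with $O(n)$ bits, computable in polynomial time.

For bounded $j$, expand $M^j$ and use $\operatorname{Tr}(X\otimes Y^{\otimes k})=\operatorname{Tr}X\,(\operatorname{Tr}Y)^k$. This computes $\operatorname{Tr}M^j$ in polynomial time. These traces are real, so they are rationals with $O(n)$ bits.

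The matrix $(\operatorname{Tr}M^{i+j})_{i,j}$ is the Gram matrix of $I,M,M^2,\dots$. Its first linear dependence gives the minimal polynomial, by linear algebra of bounded dimension. After clearing denominators, the coefficients $p_j$ of Lemma 3 are positive integers with $O(n)$ bits.

**The list.** Suppose $\mu$ uses $R=O(n)$ random bits. Index the list by an integer in $\{1,\dots,p(1)\}$ together with $\deg p$ seeds for $\mu$. The integer selects the value $j$ in exactly $p_j$ ways. The output is the product of the first $j$ sampled circuits.

Then $K=p(1)2^{R\deg p}=2^{O(n)}$. Each output is a product of $O(1)$ cheap circuits, and the design is exact by Lemma 3. This proves Theorem B. ∎

## 4. Proof of Theorem C

We almost always output a product of samples from $\nu$. With exponentially small probability we run an expensive correction instead. Rare expensive branches are a known device in perfect sampling [18]. The additional difficulty here is that we have only samples from $\nu$, so its error is not known exactly.

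All constants in this section are absolute. Put $d=N^{2t}\ge4$. Replacing $\nu$ by $\nu^{*16}$, we may assume
$$\|M_{2t}(\nu)-P_{2t}\|\le d^{-8}.$$
Since $\rho_t$ is a subrepresentation of $\rho_{2t}$, the error $E=M_t(\nu)-P_t$ satisfies the same bound.

Let $X(U)=\rho_t(U)-P_t$, and let $\mathcal V$ be the real span of these matrices. The Hilbert–Schmidt inner product is real on $\mathcal V$, because
$$\langle X(U),X(U')\rangle=|\operatorname{Tr}U^\dagger U'|^{2t}-\operatorname{Tr}P_t.$$
The projectors $P_t$ and $P_{2t}$ can be computed in time $d^{O(1)}$ from the common kernel of the Lie algebra action.

**Step 1: realizing a prescribed small error.** We show that, given $B\in\mathcal V$ with $\|B\|_{\mathrm{HS}}\le d^{-3}$, we can sample $g\in\operatorname{supp}\nu$ with $\mathbb EX(g)=B$ in expected time $Td^{O(1)}$. This adapts the reweighting argument of [8].

Draw $L=d^{12}$ samples $g_j$. Repeat until their empirical $2t$-th moment is within $d^{-4}$ of $P_{2t}$ in Hilbert–Schmidt norm. The expected squared distance is at most $d^2/L+d^{-14}$, so each attempt succeeds with probability at least $1/2$. Put $X_j=X(g_j)$, and let $\bar X$ be their mean. Then $\|\bar X\|_{\mathrm{HS}}\le d^{-4}$.

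Any $A\in\mathcal V$ has the form $\bigoplus_\lambda A_\lambda\otimes I_{m_\lambda}$, summed over the nontrivial irreducible constituents. Schur orthogonality gives
$$\int\langle A,X(U)\rangle^2\,dU=\sum_\lambda\frac{m_\lambda^2\|A_\lambda\|_{\mathrm{HS}}^2}{\dim\lambda}\ge\frac{\|A\|_{\mathrm{HS}}^2}{d}.$$
The integrand equals $\langle A\otimes A,\rho_t(U)\otimes\rho_t(U)\rangle$. Hence the empirical covariance operator $\Sigma$ of the $X_j$ on $\mathcal V$ satisfies
$$\Sigma\ge d^{-1}-d^{-4}-d^{-8}\ge\frac1{2d}.$$
In particular the $X_j$ span $\mathcal V$, so we can also compute the real orthogonal projection onto $\mathcal V$.

Set $Y=\Sigma^{-1}(B-\bar X)$, and output $g_j$ with probability
$$\frac{1+\langle Y,X_j-\bar X\rangle}{L}.$$
These numbers sum to 1. They are positive because
$$|\langle Y,X_j-\bar X\rangle|\le2d\,(d^{-3}+d^{-4})\cdot2\sqrt d<1.$$
The resulting mean is $\bar X+\Sigma Y=B$.

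**Step 2: an unbiased estimate of $E$ that is always small.** We use a linear Bernoulli factory [19]. For fixed $c>1$ and $\eta>0$, it turns a coin of unknown bias $p$, with $cp\le1-\eta$, into a coin of bias exactly $cp$. Its expected cost is bounded independently of $p$.

Apply the factory with $c=4/3$, complement the result, apply it with $c=3/2$, and complement again. This sends $p$ to $2p-\tfrac12$ for $p\in[3/8,5/8]$. Equivalently, it doubles the mean of a random sign whenever that mean has absolute value at most $1/4$.

Let $\beta$ be the real or imaginary part of an entry of $E$, so $|\beta|\le d^{-8}$. The corresponding coordinate of $X(g)$ lies in $[-1,1]$. One sample $g\sim\nu$ therefore yields a random sign with mean $\beta$.

Apply the doubling procedure recursively to depth $7\log_2d$, and divide the resulting sign by $d^7$. This gives an unbiased estimate of $\beta$ with absolute value $d^{-7}$. By Wald's identity, each level multiplies the expected cost by at most a constant.

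Doing this for every coordinate produces, in expected time $Td^{O(1)}$, a random matrix $\widehat E$ with
$$\mathbb E\widehat E=E,\qquad \|\widehat E\|_{\mathrm{HS}}\le d^{-5}\ \text{ always}.$$

**Step 3: the sampler.** Choose an absolute integer $c$ such that Steps 1 and 2, the projection onto $\mathcal V$, and matrix multiplication each take expected time $O(Td^c)$. Put $\varepsilon=d^{-c}$ and $\ell=c+1$.

With probability $1-\varepsilon$, output a sample from $\nu^{*\ell}$. In this branch the mean of $X$ is $E^\ell$, which lies in $\mathcal V$.

Otherwise, generate independent estimates $\widehat E_1,\dots,\widehat E_\ell$ and run Step 1 with
$$B=-\frac{1-\varepsilon}{\varepsilon}\operatorname{proj}_{\mathcal V}(\widehat E_1\cdots\widehat E_\ell).$$
This is allowed because $\|B\|_{\mathrm{HS}}\le d^{c-5\ell}\le d^{-3}$.

The overall mean of $X$ is
$$(1-\varepsilon)E^\ell+\varepsilon\,\mathbb EB=0,$$
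so the output is an exact unitary $t$-design. The expected time is $O(\ell T+\varepsilon\ell Td^c)=O(T)$. Every output is a product of at most $16\ell$ of the original circuits. ∎

## References

1. T. Can, N. Rengaswamy, R. Calderbank, H. D. Pfister, *Kerdock codes determine unitary 2-designs*, IEEE Trans. Inf. Theory 66 (2020).
2. H. F. Chau, *Unconditionally secure key distribution in higher dimensions by depolarization*, IEEE Trans. Inf. Theory 51 (2005).
3. R. Cleve, D. Leung, L. Liu, C. Wang, *Near-linear constructions of exact unitary 2-designs*, arXiv:1501.04592.
4. D. Gross, K. Audenaert, J. Eisert, *Evenly distributed unitaries: on the structure of unitary designs*, arXiv:quant-ph/0611002.
5. A. Roy, A. J. Scott, *Unitary designs and codes*, arXiv:0809.3813.
6. Z. Webb, *The Clifford group forms a unitary 3-design*, arXiv:1510.02769; H. Zhu, *Multiqubit Clifford groups are unitary 3-designs*, arXiv:1510.02619.
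7. Y. Nakata et al., *Quantum circuits for exact unitary t-designs and applications to higher-order randomized benchmarking*, PRX Quantum 2 (2021).
8. Z. Du, S. Cheng, X. Ma, *Low-depth random unitaries without ancillae*, arXiv:2609.06528.
9. Y. Ishai, E. Kushilevitz, R. Ostrovsky, A. Sahai, *Cryptography with constant computational overhead*, STOC 2008.
10. D. Spielman, *Linear-time encodable and decodable error-correcting codes*, IEEE Trans. Inf. Theory 42 (1996).
11. H. J. Hoover, M. Klawe, N. Pippenger, *Bounding fan-out in logical networks*, J. ACM 31 (1984).
12. S. Hoory, N. Linial, A. Wigderson, *Expander graphs and their applications*, Bull. AMS 43 (2006).
13. A. Barenco et al., *Elementary gates for quantum computation*, Phys. Rev. A 52 (1995).
14. Y. Nakata, C. Hirche, M. Koashi, A. Winter, *Efficient quantum pseudorandomness with nearly time-independent Hamiltonian dynamics*, Phys. Rev. X 7 (2017).
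15. G. Nebe, E. Rains, N. Sloane, *The invariants of the Clifford groups*, Des. Codes Cryptogr. 24 (2001).
16. S. Aaronson, D. Gottesman, *Improved simulation of stabilizer circuits*, Phys. Rev. A 70 (2004).
17. K. Koike, *On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters*, Adv. Math. 74 (1989).
18. A. Göbel, J. Liu, P. Manurangsi, M. Pappik, *Perfect sampling from rapid mixing*, preprint (2024).
19. Ş. Nacu, Y. Peres, *Fast simulation of new coins from old*, Ann. Appl. Probab. 15 (2005); M. Huber, *Nearly optimal Bernoulli factories for linear functions*, Combin. Probab. Comput. 25 (2016).
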